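\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[The error term for the Bessel function]{A short proof of Krasikov's uniform error bound for the Bessel function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, with smaller constants, of Krasikov's answer to a question of Olenko. Namely, for $\nu \ge -\frac12$,
$$\frac{|\nu^2-\frac14|}{\sqrt{2\pi}} \le \sup_{x>0} x^{3/2}\left|J_\nu(x)-\sqrt{\frac{2}{\pi x}}\,\cos\left(x-\frac{\pi\nu}{2}-\frac{\pi}{4}\right)\right| \le \frac{|\nu^2-\frac14|}{\sqrt{\pi}}\,.$$
The pointwise bounds on $J_\nu$ used in the original argument are replaced by one mean square inequality, which follows from a minimum principle.
\end{abstract}

\maketitle

\section{Introduction}
Our references for standard facts about Bessel functions are \cite{olv} and \cite{watson}. Throughout, $x>0$, the letter $\theta$ stands for a number in $[-1,1]$, and
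$$\mu=\left|\nu^2-\frac14\right|, \qquad \omega_\nu=\frac{\pi\nu}{2}+\frac{\pi}{4}\,.$$

For fixed $\nu$ and large $x$ the Bessel function
\begin{equation}
\label{series}
J_\nu(x)=\sum_{j=0}^\infty \frac{(-1)^j (x/2)^{\nu+2j}}{j!\,\Gamma(\nu+j+1)}
\end{equation}
is close to a damped cosine, in the sense that
$$\mathcal{R}_\nu(x)=x^{3/2}\left|J_\nu(x)-\sqrt{\frac{2}{\pi x}}\,\cos(x-\omega_\nu)\right|$$
stays bounded. The classical remainder estimates say little about how the bound depends on $\nu$. They either need a number of terms growing with $\nu$, or contain a factor such as $e^{\mu/x}$ (see \cite[\S 10.17]{olv} and \cite{nemes}).

Olenko \cite{olenko} asked for the order of growth of $\sup_x \mathcal{R}_\nu(x)$, and Krasikov \cite[Theorem 10]{kras11}, \cite{kras14} showed that it is exactly that of $\mu$. We reprove his theorem in the stronger form
\begin{equation}
\label{main}
\frac{\mu}{\sqrt{2\pi}} \le \sup_{x>0}\mathcal{R}_\nu(x) \le \frac{\mu}{\sqrt{\pi}}\,, \qquad \nu\ge-\frac12\,.
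\end{equation}

Krasikov writes the error as an integral involving $J_\nu$ itself, and for $\nu>\frac12$ inserts the pointwise bound $|x^2-\mu|^{1/4}|J_\nu(x)|<\sqrt{2/\pi}$. Most of the work goes into this bound. It takes a Sonin function for a transformed equation, the Laguerre inequality, a sharp estimate of $J_\nu(\nu)$, the location of a first maximum, and numerical checks for small orders. The integral is then estimated separately on the two sides of the turning point $x=\sqrt{\mu}$.

We keep his integral formula and his use of the Cauchy--Schwarz inequality, but drop the pointwise bound. What Cauchy--Schwarz requires is only a mean value of $J_\nu^2$, and this can be bounded directly, for all $x$ at once (Lemma \ref{mean}). Small orders and the lower bound are read off from Hankel's integral in the classical way.

Section \ref{secprel} collects the formulas we need, section \ref{secup} contains two integral inequalities, and in section \ref{secerr} we deduce (\ref{main}). No result of \cite{kras11} or \cite{kras14} is assumed.

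\section{Preliminaries}
\label{secprel}
Let $\nu>-\frac12$ and put
$$u(x)=\sqrt{\frac{\pi x}{2}}\,J_\nu(x), \qquad r(x)=u(x)-\cos(x-\omega_\nu),$$
so that $\mathcal{R}_\nu(x)=\sqrt{2/\pi}\;x\,|r(x)|$. By (\ref{series}), $u(x)\to0$ as $x\to0^+$. Bessel's equation takes the form
\begin{equation}
\label{ode}
u''+qu=0, \qquad q(x)=1-\frac{\nu^2-\frac14}{x^2}\,.
\end{equation}
Hankel's integral \cite[\S\S 6.12, 7.2]{watson} reads
\begin{equation}
\label{hankel}
u(x)=\operatorname{Re}\,\frac{e^{i(x-\omega_\nu)}}{\Gamma(a+1)}\int_0^\infty e^{-t}\,t^{a}\left(1+\frac{it}{2x}\right)^{a}dt, \qquad a=\nu-\frac12\,,
\end{equation}
with the principal value of the power. Note that $a(a+1)=\nu^2-\frac14$. By Taylor's formula, $(1+is)^a=1+ias+O\left(s^2(1+s)^{|a|}\right)$ for $s\ge0$. Hence (\ref{hankel}) gives the familiar expansion
\begin{equation}
\label{asr}
r(x)=-\frac{\nu^2-\frac14}{2x}\,\sin(x-\omega_\nu)+O(x^{-2}), \qquad x\to\infty.
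\end{equation}
Using it for the orders $\nu$ and $\nu+1$ in $J_\nu'=\frac{\nu}{x}J_\nu-J_{\nu+1}$, we also get
\begin{equation}
\label{asder}
u'(x)=-\sin(x-\omega_\nu)+O(x^{-1}), \qquad x\to\infty.
\end{equation}
All $O$-constants may depend on $\nu$, since they serve only to take limits with $\nu$ fixed.

The integral formula for the error, which is also the starting point in \cite{kras11}, is the usual variation of constants.

\begin{lemma}
\label{volterra}
For $\nu>-\frac12$,
\begin{equation}
\label{eqvolterra}
r(x)=\left(\nu^2-\frac14\right)\int_x^\infty \frac{\sin(t-x)\,u(t)}{t^2}\,dt.
\end{equation}
\end{lemma}
\begin{proof}
Let $W(t)=u'(t)\sin(t-x)-u(t)\cos(t-x)$. By (\ref{ode}),
$$W'(t)=\left(u''(t)+u(t)\right)\sin(t-x)=\left(\nu^2-\frac14\right)\frac{\sin(t-x)\,u(t)}{t^2}\,.$$
Now integrate over $(x,\infty)$. We have $W(x)=-u(x)$, while (\ref{asr}) and (\ref{asder}) give $W(\infty)=-\cos(x-\omega_\nu)$.
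\end{proof}

\section{Upper bounds}
\label{secup}
For $|\nu|\le\frac12$ one has $u^2\le1$ \cite[Theorem 7.31.2]{szego}. For $\nu>\frac12$ this is false, and the maximum of $u^2$ is even unbounded in $\nu$. The key point of our proof is that the inequality remains true on average, with respect to the probability measure $x\,t^{-2}dt$ on $(x,\infty)$.

\begin{lemma}
\label{mean}
For $\nu>\frac12$ and all $x>0$,
\begin{equation}
\label{eqmean}
\int_x^\infty\frac{u^2(t)}{t^2}\,dt\le\frac1x\,.
\end{equation}
\end{lemma}
\begin{proof}
Put $F=u'^2+q\,(u^2-1)$. By (\ref{ode}),
\begin{equation}
\label{derF}
F'(t)=q'(t)\left(u^2(t)-1\right)=\frac{2\mu}{t^3}\left(u^2(t)-1\right).
\end{equation}
We claim that $F\ge0$ on $(0,\infty)$. Near the origin $F>0$, because $q<0$ and $u^2<1$ there. At infinity $F\to0$, by (\ref{asr}) and (\ref{asder}). So if $F$ took a negative value, it would attain a negative minimum. But by (\ref{derF}), at every critical point of $F$ we have $u^2=1$, and therefore $F=u'^2\ge0$. This proves the claim.

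Since $F'(t)=O(t^{-3})$ and $F(\infty)=0$, we have $F(t)=O(t^{-2})$. Integration by parts now gives
$$2\mu\int_x^\infty\frac{u^2(t)-1}{t^2}\,dt=\int_x^\infty tF'(t)\,dt=-xF(x)-\int_x^\infty F(t)\,dt\le0,$$
which is (\ref{eqmean}).
\end{proof}

\begin{remark}
We have $F=q\,(S-1)$, where $S=u^2+u'^2/q$ is the Sonin function used by Szeg\H{o}. As pointed out in \cite{kras11}, for $\nu>\frac12$ it decreases on $(\sqrt{\mu},\infty)$, which is the wrong direction for a pointwise bound on $u$. For the mean square this is the right direction. The factor $q$ removes the pole of $S$, so the turning point needs no attention.
\end{remark}

The second inequality is part of \cite[Lemma 9]{kras11}; here is a quick proof.

\begin{lemma}
\label{sine}
For $x>0$,
\begin{equation}
\label{eqsine}
\int_x^\infty\frac{\sin^2(t-x)}{t^2}\,dt<\frac1{2x}\,.
\end{equation}
\end{lemma}
\begin{proof}
The function $h(t)=\sin^2(t-x)$ satisfies $h''=2-4h$ and $h(x)=h'(x)=0$. Integrating by parts twice,
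\[
\frac2x-4\int_x^\infty\frac{h(t)}{t^2}\,dt=\int_x^\infty\frac{h''(t)}{t^2}\,dt=6\int_x^\infty\frac{h(t)}{t^4}\,dt>0. \qedhere
\]
\end{proof}

\section{Error term}
\label{secerr}
Olenko's estimates \cite{olenko} place $\sup_x\mathcal{R}_\nu(x)$, for large $\nu$, between constant multiples of $\nu^{7/6}$ and $\nu^{13/6}$. Krasikov \cite[Theorem 10]{kras11} proved that $\mathcal{R}_\nu(x)\le c\mu$, and that no $c<1/\sqrt{2\pi}$ is admissible. His constant is $c=(2/\pi)^{3/2}=0.507\ldots$ for $|\nu|\le\frac12$. For $\nu>\frac12$ it is $c=\sqrt2/2$ if $x\ge\sqrt{\mu}$, and $c=5/4$ if $x<\sqrt{\mu}$. (In the journal version \cite{kras14} the last two values are, quoting from memory, $2/\pi$ and $4/5$.) The constants below are smaller in each of these ranges.

\begin{theorem}
\label{thmain}
For $\nu\ge-\frac12$ and $x>0$,
\begin{equation}
\label{eqmain}
J_\nu(x)=\sqrt{\frac{2}{\pi x}}\,\cos(x-\omega_\nu)+\theta\,c\,\mu\,x^{-3/2},
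\end{equation}
where
$$
c=\begin{cases}
1/\sqrt{2\pi}=0.398\ldots, & -\frac12\le\nu\le\frac32\,,\\[1ex]
1/\sqrt{\pi}=0.564\ldots, & \nu>\frac32\,.
\end{cases}
$$
Furthermore, for every $\nu\ge-\frac12$,
\begin{equation}
\label{limsup}
\limsup_{x\to\infty}\mathcal{R}_\nu(x)=\frac{\mu}{\sqrt{2\pi}}\,.
\end{equation}
Thus (\ref{main}) holds, with equality on the left when $\nu\le\frac32$.
\end{theorem}
\begin{proof}
For $\nu=-\frac12$ both $\mu$ and $\mathcal{R}_\nu$ vanish, since $J_{-1/2}(x)=\sqrt{2/(\pi x)}\,\cos x$. Let $\nu>-\frac12$, and recall that $\mathcal{R}_\nu(x)=\sqrt{2/\pi}\;x\,|r(x)|$. Then (\ref{limsup}) is immediate from (\ref{asr}), and it remains to bound $r$.

\smallskip
\noindent
{\it Case 1:} $\nu\le\frac32$. Here $a=\nu-\frac12\le1$, so for $s\ge0$ the derivative of $(1+is)^a$ has modulus $|a|\,|1+is|^{a-1}\le|a|$. Hence $|(1+is)^a-1|\le|a|s$, and (\ref{hankel}) gives
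$$|r(x)|\le\frac{|a|}{2x\,\Gamma(a+1)}\int_0^\infty e^{-t}\,t^{a+1}\,dt=\frac{|a|(a+1)}{2x}=\frac{\mu}{2x}\,,$$
that is, $\mathcal{R}_\nu(x)\le\mu/\sqrt{2\pi}$.

\smallskip
\noindent
{\it Case 2:} $\nu>\frac32$. Apply the Cauchy--Schwarz inequality to (\ref{eqvolterra}). By (\ref{eqsine}) and (\ref{eqmean}),
$$r^2(x)\le\mu^2\int_x^\infty\frac{\sin^2(t-x)}{t^2}\,dt\,\int_x^\infty\frac{u^2(t)}{t^2}\,dt<\frac{\mu^2}{2x^2}\,,$$
that is, $\mathcal{R}_\nu(x)<\mu/\sqrt{\pi}$.
\end{proof}

For $\nu\ne\pm\frac12$ the strict form $c_1\mu<\sup_x\mathcal{R}_\nu(x)<c_2\mu$ stated in \cite{kras11} follows with any $c_1<1/\sqrt{2\pi}$ and $c_2>1/\sqrt{\pi}$. For $\nu=\pm\frac12$ all three terms are zero.

\begin{remark}
The constant $1/\sqrt{2\pi}$ does not serve for all orders. For $\nu=\frac52$ we have $\mu/2=3$ and $x\,r(x)=3\left(\frac{\sin x}{x}-\cos x\right)$. This function equals $3$ at $x=\pi$ and has derivative $-3/\pi$ there, so it exceeds $3$ just to the left of $\pi$. Hence the least $c$ for which (\ref{eqmain}) holds for all $\nu\ge-\frac12$ lies in $(1/\sqrt{2\pi},\,1/\sqrt{\pi}\,]$. We do not determine it.
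\end{remark}

\end{document}
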